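\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\avg}{avg}
\newcommand{\hn}[1]{\|#1\|_{\dot H^{1/2}}}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1)}\ }

\begin{document}

\title[Water waves at the critical curvature]{Capillary-gravity water waves near angled crests: wellposedness at the critical curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local existence theorem for two dimensional capillary-gravity water waves in which the lifespan depends only on a scaling invariant weighted energy. The result is uniform in both gravity and the surface tension $\sigma$. Our energy is controlled by the one of Agrawal \cite{Ag21} and contains half a derivative less. For a rounded crest of any acute angle it allows curvature of size $\sigma^{-1/3}$. This size is optimal: for larger curvature the velocity gradient has no uniform bound on any fixed time interval.
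\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let an ideal irrotational fluid of unit density and infinite depth fill a region $\Omega(t)\subset\mathbb C$ below a curve $\Sigma(t)$ which becomes horizontal at infinity. With gravity $g\ge0$ and surface tension $\sigma$, the velocity and pressure obey
\begin{equation}\label{euler}
\begin{aligned}
&\mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=-ig-\nabla P,\qquad \operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&&\text{in }\Omega(t),\\
&P=-\sigma\kappa&&\text{on }\Sigma(t).
\end{aligned}
\end{equation}
Here $\kappa$ is the curvature, $\Sigma(t)$ moves with the fluid, and the fluid is at rest at infinity.

Local wellposedness for large Sobolev data is due to Wu \cite{Wu97} for $\sigma=0$ and to Beyer and G\"unther \cite{BG} for $\sigma>0$; see \cite{ABZ} for rougher data. Estimates which are uniform as $\sigma\to0$ were found by Ambrose and Masmoudi \cite{AM} and by Shatah and Zeng \cite{SZ}. These require bounds on the smoothness of the interface and a positive lower bound on the Taylor coefficient, and both are lost at a corner. For $\sigma=0$, Kinsey and Wu \cite{KW} and Wu \cite{Wu19} developed a weighted theory which admits acute crests and cusps. Corners with changing angle are treated in \cite{CEG}. For $\sigma>0$, self-similar solutions issuing from a corner of angle close to $\pi$ were recently constructed in \cite{CCGGP}.

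The closest work to ours is that of Agrawal \cite{Ag21}. For $g=1$ he showed that the lifespan depends only on a weighted energy $\mathcal E_\sigma$. Suppose that a crest of angle $\nu\pi$, $0<\nu<\frac12$, is rounded at conformal scale $\epsilon$, so that $\|\kappa\|_\infty\asymp\epsilon^{-\nu}$. He obtained a uniform lifespan when $\sigma\lesssim\epsilon^{3/2}$, that is, when $\|\kappa\|_\infty\lesssim\sigma^{-2\nu/3}$. The limit $\sigma\to0$ with $\sigma\ll\epsilon^{3/2}$ is the subject of \cite{Ag24}.

Scaling suggests a different threshold. If $Z$ parametrizes a solution, then so does
\begin{equation}\label{scaling}
R^{-1}Z(R\alpha,\tau t),\qquad\text{with gravity } \tau^2g/R\text{ and surface tension }\tau^2\sigma/R^3 .
\end{equation}
For $\tau=1$ the invariant quantity is $\sigma\|\kappa\|_\infty^3$. This was pointed out in \cite{Ag21}, but the exponent $\frac13$ is not reached there, and it is approached only as the angle tends to $\pi/2$. In \cite{Ag23} Agrawal raised the problem of finding an energy estimate with surface tension which holds for $g=0$ and is invariant under \eqref{scaling} with $\tau=1$. He solved the case $\sigma=0$.

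We give such an estimate for all $\sigma>0$. Our energy $\N$ has the following features.
\begin{enumerate}
\item It is invariant under \eqref{scaling} with $\tau=1$, and its a priori estimate is uniform in $\sigma>0$ and $g\ge0$.
\item It is bounded in terms of $\mathcal E_\sigma$, so we recover the lifespan bound of \cite{Ag21}. It has half a derivative less than $\mathcal E_\sigma$.
\item For every acute angle it allows $\sigma\lesssim\epsilon^{3\nu}$, that is, $\|\kappa\|_\infty\lesssim\sigma^{-1/3}$. For a model cusp it allows $\sigma\lesssim|\log\epsilon|^{-9}$.
\item At a crest, the condition $\|\kappa\|_\infty\lesssim\sigma^{-1/3}$ is also necessary for a uniform Lipschitz bound on the velocity.
\end{enumerate}

Section~\ref{s:not} fixes the notation and Section~\ref{s:main} states the results. The equations are derived in Section~\ref{s:eq} and the a priori estimate is proved in Section~\ref{s:apriori}. Section~\ref{s:equiv} compares the various energies, Section~\ref{s:sob} recalls the Sobolev theory, and Section~\ref{s:proof} finishes the proofs. The appendix lists the inequalities from harmonic analysis that we use.

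\section{Notation and Preliminaries}\label{s:not}

A prime denotes the derivative in the conformal variable $\alpha\in\mathbb R$, and $\|\cdot\|_p$ is the norm of $L^p(d\alpha)$. Let $H$ be the multiplier with symbol $-i\operatorname{sgn}\xi$. Put $\Lambda=H\partial_\alpha=|\partial_\alpha|$ and $\Pi=\frac12(I+iH)$. We call a function on $\mathbb R$ holomorphic if it is the boundary value of a bounded holomorphic function in the lower half plane $P_-$. Holomorphic functions in $L^2$ are annihilated by $\Pi$.

If $f=f_1-if_2$ with $f_1,f_2$ real, then
\begin{equation}\label{Pi}
2\Pi f=(f_1+Hf_2)-i(f_2-Hf_1).
\end{equation}
Thus in $L^2$ or $\dot H^{1/2}$, the function $f$ is controlled by $\Pi f$ together with either one of $f_1,f_2$. Moreover, for real $\varphi$,
\begin{equation}\label{swap}
\Big|\int f_2\Lambda\varphi\,d\alpha-\int f_1\varphi'\,d\alpha\Big|\le2\hn{\varphi}\hn{\Pi f}.
\end{equation}
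We also write
\[
Q_f(\alpha,\beta)=\frac{f(\alpha)-f(\beta)}{\alpha-\beta},\qquad
\D f(\alpha)=\Big(\frac1{2\pi}\int|Q_f(\alpha,\beta)|^2d\beta\Big)^{1/2},
\]
so that $\|\D f\|_2=\hn f$.

Let $Z(\cdot,t)$ be the boundary value of the conformal map $\Psi(\cdot,t):P_-\to\Omega(t)$ with $\Psi'\to1$ at infinity. Let $F=\bar{\mathbf v}\circ Z$; in \cite{Ag21,KW} this is called $\bar Z_t$. Define
\begin{gather*}
Y=1/Z',\quad c=|Y|,\quad \omega=Z'/|Z'|=e^{i\theta},\quad \partial_s=c\,\partial_\alpha,\quad ds=d\alpha/c,\quad N=\partial_sH,\\
\kappa=\theta_s,\qquad \Gamma=\omega Y'=c'-i\kappa,\qquad u=YF',\qquad q=\omega^2u=\bar YF'=\lambda-i\mu,
\end{gather*}
with $\lambda,\mu$ real. The functions $F$, $Y$, $Y'$ and $u$ are holomorphic, and $\Gamma=\partial_s\log Y$. Since $u$ is the trace of $\partial_z\bar{\mathbf v}$, the maximum principle shows that $\|q\|_\infty$ is comparable to $\|\nabla\mathbf v\|_{L^\infty(\Omega)}$.

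\subsection*{System}
With $D_t=\partial_t+b\,\partial_\alpha$, the equations \eqref{euler} become
\begin{equation}\label{sys}
\begin{aligned}
b&=2\Re\Pi(\bar FY),& A&=g+(\D F)^2,\\
D_tZ'&=\bar F'-b'Z',\qquad& D_tF&=ig-iAY+\sigma\bar\omega(\kappa_s-iN\kappa).
\end{aligned}
\end{equation}
See \cite[\S2]{Ag21}; the formula for $A$ is Wu's \cite{Wu97}. The Poisson extensions of $Z'$ and $F$ are required to be holomorphic and to tend to $1$ and $0$ at infinity, and the first must have no zeros. As in \cite{Ag21} we work with \eqref{sys}, which makes sense even if $Z$ is not injective. We set $a=cA\ge0$. The Taylor coefficient $-\partial P/\partial n$ equals $a+\sigma N\kappa$.

Let $\Sc^k$ be the set of such pairs $(Z,F)$ with
\[
(Z'-1,\,Y-1,\,F)\in H^{k+1/2}\times H^{k+1/2}\times H^k,
\]
with size and distance measured in this product. A \emph{smooth solution} is one which is continuous in time with values in every $\Sc^k$.

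\section{Main results and discussion}\label{s:main}

\subsection{Results}
Fix any number $G>0$ with $G\ge g$, and put
\[
\ell=\sigma^{1/3},\qquad m=Gc+\ell,\qquad \|f\|_\Sigma^2=\int|f|^2ds,\qquad\|f\|_\pm^2=\int m^{\pm1}|f|^2ds .
\]
Our energy is
\begin{equation}\label{defN}
\begin{aligned}
\N={}&\|(G+\ell^2\Lambda)^{-1/2}F'\|_2^2+\|q\|_-^2+\|\Gamma\|_+^2\\
&+\|\lambda_s\|_+^2+\hn{\sqrt{m(a+\ell)}\,\kappa}^2+\sigma\hn{\sqrt m\,\kappa_s}^2\\
&+\ell^2\hn{\lambda_s+\kappa\mu}^2+\ell^5\|\kappa_{ss}\|_\Sigma^2 .
\end{aligned}
\end{equation}
For $\sigma>0$ it is finite and continuous on $\Sc^{5/2}$. Each term is unchanged under \eqref{scaling} with $\tau=1$ if $G$ is scaled like $g$. One may take $G=1$ when $g\le1$, or make the intrinsic choice $G=g+\|F'(\cdot,0)\|_2^2$.

\begin{thm}\label{main}
For every $K>0$ there are $T,C>0$, depending only on $K$, with the following property. Let $\sigma>0$ and $0<g\le G$, and let the initial data belong to $\Sc^3$ and satisfy $\N(0)\le K$. Then \eqref{sys} has a unique solution in $C([0,T],\Sc^3)\cap C^1([0,T],\Sc^{3/2})$, and
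\[
\sup_{0\le t\le T}\big(\N(t)+\|q(t)\|_\infty+\sigma^{1/3}\|\kappa(t)\|_\infty\big)\le C .
\]
\end{thm}

Theorem 3.1 of \cite{Ag21} concerns the same class of data with $g=1$, and gives a lifespan depending on $\mathcal E_\sigma(0)$. By Proposition~\ref{compare}, a bound on $\mathcal E_\sigma(0)$ implies a bound on $\N(0)$. The a priori estimate behind Theorem~\ref{main} holds for $g=0$ too. We assume $g>0$ only in order to quote the Sobolev theory of \cite{Ag21}.

We apply the theorem to rounded singularities. Let $\Psi,U,L$ be holomorphic in $P_-$ with $\Psi'=e^{-L}$, and let $\varrho(x)=x|\Psi'(-ix)|$ for $x>0$. We call $(\Psi,U)$ \emph{admissible} with constant $M$ if
\begin{gather}
\sup_{y<0}\big(\|L(\cdot+iy)\|_{L^2(\mathbb R)}+\|L(\cdot+iy)\|_{H^3(\mathbb R\setminus[-1,1])}+\|U(\cdot+iy)\|_{H^3(\mathbb R)}\big)\le M,\label{adm1}\\
|L^{(k)}(\zeta)|\le M|\zeta|^{-k}\quad(|\zeta|\le2,\ k=1,2,3),\qquad\int_0^1\frac{dx}{\varrho(x)^2}\le M.\label{adm2}
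\end{gather}
For $0<\epsilon\le1$ the rounded data are
\begin{equation}\label{round}
Z(\alpha,0)=\Psi(\alpha-i\epsilon),\qquad F(\alpha,0)=U(\alpha-i\epsilon).
\end{equation}
This is the Poisson regularization used in \cite{Ag21}.

We say that $\Psi$ has a \emph{crest of angle} $\nu\pi$ if $\zeta^{1-\nu}\Psi'(\zeta)$ has a finite nonzero limit as $\zeta\to0$. With $\eta=\zeta/(\zeta-i)$, the choice $\Psi'=\eta^{\nu-1}$ gives an admissible crest for each $0<\nu<\frac12$. The choice $\Psi'=\eta^{-1}(1-\log\eta)^{-2}$ gives an admissible cusp.

\begin{cor}\label{crest}
Let $(\Psi,U)$ be admissible, let $0<g\le1$ and $\sigma>0$, and assume
\[
\sigma^{1/3}\Big(1+\int_\epsilon^1\frac{dx}{x\varrho(x)}\Big)\le K .
\]
Then the conclusion of Theorem~\ref{main} holds for the data \eqref{round} and $G=1$, with $T,C$ depending only on $M$ and $K$. In particular the lifespan is uniform for $\sigma\lesssim\epsilon^{3\nu}$ at a crest of angle $\nu\pi$, and for $\sigma\lesssim(1+|\log\epsilon|)^{-9}$ at the cusp above.
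\end{cor}

This range is out of reach of $\mathcal E_\sigma$. That energy contains the term $\sigma\|c^{-1/2}Y'\|_\infty^2$, which at a crest has size $\sigma\epsilon^{-1-\nu}$. For $\sigma=\epsilon^{3\nu}$ this is $\epsilon^{2\nu-1}\to\infty$.

\begin{cor}\label{sharp}
Let $(\Psi,U)$ be admissible with a crest of angle $\nu\pi$, $0<\nu<\frac12$. There are $\epsilon_0,T,C>0$ depending only on $(\Psi,U)$ such that for $\epsilon\le\epsilon_0$ the data \eqref{round} satisfy $C^{-1}\le\epsilon^\nu\|\kappa\|_\infty\le C$ and the following holds. If $0<g\le1$, $\sigma\ge\epsilon^{3\nu}$ and $\tau=(\epsilon^{3\nu}/\sigma)^{1/2}$, then the solution exists on $[0,\tau T]$ and
\[
\frac1{C\tau}\le\sup_{0\le t\le\tau T}\|q(t)\|_\infty\le\frac C\tau .
\]
\end{cor}

Hence a family of such solutions has a uniformly bounded velocity gradient on a common time interval if and only if $\sigma\|\kappa(0)\|_\infty^3$ is bounded. At the level of uniform estimates, this confirms the threshold proposed in \cite[Remark 3.4]{Ag21}. We do not claim that individual solutions break down beyond it.

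\subsection{Discussion}
The following heuristics are not used in the proofs. A crest of size $\ell=\epsilon^\nu$ gains a velocity of order $\ell$ in unit time. Then $\|F'\|_2^2$ and $\|A\|_\infty$ become of order $\ell^2/\epsilon=\epsilon^{2\nu-1}$. Bounds on these two quantities are the starting point of \cite{KW,Ag21,Ag23}, so we have to do without them.

We use instead that $F$ is bounded in $\dot H^1+\ell\dot H^{1/2}$, which is the meaning of the first term of \eqref{defN}. This yields $a\lesssim m$ and $b'\in L^\infty$. To propagate the norm we split the acceleration by truncating the values of $A$. As $g\to0$ one must also bound $D_ta$ by $a+\ell$, and not just by $m$. This difficulty was identified in \cite{Ag23} and resolved there for $\sigma=0$. We handle it with a second truncation.

Several other ingredients are borrowed. The spaces $\W$ and $\Cc$ below are those of \cite{Ag21}, with the weight $c$ replaced by $\sqrt{cm}$. Working with the angle and the stretching rate $\lambda$ follows \cite{AM}. The last line of \eqref{defN} is an energy of the type used in \cite{SZ}.

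\section{The quasilinear equations}\label{s:eq}

The equation for $Z'$ gives $D_tY=(b'-\bar q)Y$, and therefore
\begin{equation}\label{kin}
\begin{gathered}
D_tc=(b'-\lambda)c,\qquad D_t\theta=\mu,\qquad[D_t,\partial_s]=-\lambda\partial_s,\\
D_t\kappa=\mu_s-\lambda\kappa,\qquad \frac d{dt}\int f\,ds=\int(D_tf+\lambda f)\,ds .
\end{gathered}
\end{equation}
Next, $b'=\Re(\bar FY)'-\Im\Lambda(\bar FY)$. Insert the identity $\Lambda(fh)=f\Lambda h+h\Lambda f-\frac1\pi\int Q_fQ_h\,d\beta$, together with $\Lambda Y=iY'$ and $\Lambda\bar F=-i\bar F'$. This gives
\begin{equation}\label{bprime}
b'=2\lambda+\frac1\pi\Im\int Q_Y\overline{Q_F}\,d\beta .
\end{equation}
Differentiating $q=\omega F_s$ in time, we find
\begin{equation}\label{Dtq}
D_tq=\omega\,\partial_sD_tF-q^2=(\partial_s-i\kappa)\big(\sigma\kappa_s-i(a+\sigma N\kappa)\big)-q^2 .
\end{equation}
The real and imaginary parts read
\begin{align}
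D_t\lambda&=\sigma\kappa_{ss}-(a+\sigma N\kappa)\kappa+\mu^2-\lambda^2,\label{Dtl}\\
D_t\mu&=(a+\sigma N\kappa)_s+\sigma\kappa\kappa_s-2\lambda\mu.\notag
\end{align}
Finally set
\[
\chi=\lambda_s+\kappa\mu,\qquad p=(\partial_s+i\kappa)q=\chi-iD_t\kappa .
\]
We have $D_t\chi=\partial_sD_t\lambda-\lambda\lambda_s+\mu D_t\kappa+\kappa D_t\mu$. The two terms containing $\kappa(a+\sigma N\kappa)_s$ cancel, and we are left with
\begin{equation}\label{Dtchi}
D_t\chi=\sigma\kappa_{sss}-a\kappa_s+\big\{\sigma\kappa_s(\kappa^2-N\kappa)+3\mu\mu_s-3\lambda\chi\big\}.
\end{equation}

\section{Main a priori estimate}\label{s:apriori}

By scaling we assume from now on that $G=1$ and $0\le g\le1$. Put
\[
w=\frac mc\ge1,\qquad\rho=mc,\qquad r=\sqrt\rho,\qquad\psi=\sqrt{\frac{a+\ell}m},\qquad\varphi=\psi m\kappa .
\]
Then $\|f\|_-=\|f/r\|_2$, $\|f_s\|_+=\|rf'\|_2$, $\|f\|_+=\|\sqrt wf\|_2$ and $\|f_s\|_-=\|f'/\sqrt w\|_2$.

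Let $\|f\|_X=\|(1+\ell^2\Lambda)^{-1/2}f'\|_2$. Decompose $f=f^\flat+f^\sharp$ with $f^\flat=(1+\ell^2\Lambda)^{-1}f$. By Plancherel,
\begin{equation}\label{X}
\|f\|_X^2=\|(f^\flat)'\|_2^2+\ell^{-2}\hn{f^\sharp}^2,\qquad\|f_1+f_2\|_X\le\|f_1'\|_2+\ell^{-1}\hn{f_2}.
\end{equation}
We use the nonnegative bilinear form
\[
\Uc(f,h)=\frac1{2\pi}\iint\psi(\alpha)\psi(\beta)\,Q_fQ_h\,d\alpha\,d\beta
\]
to define $E=E_0+E_1+E_2$, where
\begin{align*}
E_0&=\|F\|_X^2+\|q\|_-^2+\|\Gamma\|_+^2,\\
E_1&=\|\lambda_s\|_+^2+\Uc(m\kappa,m\kappa)+\sigma\hn{\sqrt m\,\kappa_s}^2,\\
E_2&=\ell^2\Big(\hn\chi^2+\int a\kappa_s^2\,ds+\sigma\|\kappa_{ss}\|_\Sigma^2\Big).
\end{align*}
Proposition~\ref{equiv} will show that $E$ and $\N$ control each other.

\begin{thm}\label{apriori}
There is a universal increasing function $\Phi$ such that every smooth solution of \eqref{sys} with $\sigma>0$ and $0\le g\le1$ satisfies $|dE/dt|\le\Phi(\N)$.
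\end{thm}

We first organize the commutators. Let $\Pc_0$ stand for any polynomial in $\omega,\bar\omega,c/m$. For $k\ge1$ let $\Pc_k$ stand for any sum of terms
\[
\Pc_0\prod_n\partial_s^{j_n}\Gamma_n,\qquad \Gamma_n\in\{\Gamma,\bar\Gamma\},\qquad\sum_n(j_n+1)=k .
\]
Only finitely many universal expressions of this kind occur. A norm containing $\Pc_k$ means a sum of the norms of such expressions. Since $\omega_s=i\kappa\omega$ and $m_s=c_s=c\Re\Gamma$, we have
\begin{equation}\label{rules}
\partial_s(\phi\Pc_k)=\phi\Pc_{k+1}\qquad\text{for every weight }\phi=c^xm^y .
\end{equation}

\begin{lem}\label{comm}
Let $V$ be $L^2$ or $\dot H^{1/2}$, let $\phi=c^xm^y$, and let $k\ge1$. Then
\begin{equation}\label{c1}
\|[\phi\,\partial_s^k,H]f\|_V\le C\|\phi\Pc_k\|_V\|f\|_{BMO}.
\end{equation}
If $f$ is holomorphic and $k,n\ge0$, then
\begin{equation}\label{c2}
\|\Pi(\phi\,\partial_s^k(\Pc_nf))\|_V\le C\big(\|\phi\Pc_{n+k}\|_V\|f\|_\infty+\|\phi\Pc_{n+k}f\|_V\big).
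\end{equation}
For $V=L^2$ the last term may be dropped.
\end{lem}

\begin{proof}
By \eqref{rules}, $\phi\,\partial_s^k(\Pc_nf)=\sum_{j=0}^ke_j\partial_\alpha^jf$, where $e_j=\phi c^j\Pc_{n+k-j}$ and $\partial_\alpha^je_j=\phi\Pc_{n+k}$. For $j\ge1$ apply \eqref{A2} to $[e_j,H]\partial_\alpha^jf$. In \eqref{c1} we have $e_0=0$. In \eqref{c2} we have $\Pi(e_j\partial_\alpha^jf)=[\Pi,e_j]\partial_\alpha^jf$ for $j\ge1$, and $e_0f$ is the last term.
\end{proof}

\subsection{Quantities controlled by the energy}\label{s:quant}
Let $\N_*=\N-\hn\varphi^2$; this is \eqref{defN} without the term containing $a$. In this subsection, implicit constants depend only on an upper bound for $\N_*$. We write
\begin{align*}
f\in\W&\ \text{ if }\ \|f\|_\infty+\|f_s\|_+\lesssim1,& f\in\Cc&\ \text{ if }\ \hn f+\|f\|_-\lesssim1,\\
f\in\W_\ell&\ \text{ if }\ \|f\|_\infty+\ell^{1/2}\|f_s\|_\Sigma\lesssim1,& f\in\Cc_\ell&\ \text{ if }\ \hn f+\ell^{-1/2}\|f\|_\Sigma\lesssim1 .
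\end{align*}
Since $m\ge\ell$, we have $\W\subset\W_\ell$ and $\Cc_\ell\subset\Cc$.

\step1 \emph{The weights.}
Both $|r'|$ and $|(\sqrt{\ell c})'|$ are at most $\sqrt w|\Gamma|$, so they are bounded in $L^2$. Lemma~\ref{weights} applied with these two weights gives
\[
\W\cdot\W\subset\W,\qquad\W\cdot\Cc\subset\Cc,\qquad\W_\ell\cdot\W_\ell\subset\W_\ell,\qquad\W_\ell\cdot\Cc_\ell\subset\Cc_\ell,
\]
and also
\begin{align}
\|f\|_\infty^2+\hn f^2&\lesssim\|f\|_-\|f_s\|_++\|f\|_-^2,\label{int}\\
\|f\|_\infty^2+\hn f^2&\lesssim\|f\|_\Sigma\|f_s\|_\Sigma+\ell^{-1}\|f\|_\Sigma^2.\label{intl}
\end{align}
By \eqref{rules}, $\Pc_0$, $\sqrt{c/m}$ and $\sqrt{\ell/m}$ belong to $\W$.

Let $I_\alpha$ be the interval with center $\alpha$ and radius $\delta\rho(\alpha)$. Since $|r(\alpha)-r(\beta)|\lesssim|\alpha-\beta|^{1/2}$, we can fix $\delta\asymp1$ so that $|r-r(\alpha)|\le r(\alpha)/2$ on $3I_\alpha$. As $\rho=c(c+\ell)$, each of $\rho,c,m,w$ is then comparable on $3I_\alpha$ to its value at $\alpha$. By Fubini's theorem,
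\begin{equation}\label{fub}
\int(\avg_{I_\alpha}f)\,d\alpha\asymp\int f\,d\alpha\qquad\text{for }f\ge0 .
\end{equation}
This item uses only the bound on $\|\Gamma\|_+$.

\step2 $q,u\in\W\cap\Cc$.

\emph{Proof.} Since $q=\omega^2u$, \eqref{Pi} and \eqref{c2} give $\|q_s\|_+\lesssim\|\lambda_s\|_++\|\Pc_1\|_+\|q\|_\infty\lesssim1+\|q\|_\infty$. By \eqref{int}, $\|q\|_\infty^2+\hn q^2\lesssim1+\|q_s\|_+$. The two inequalities together bound $q$, and $u=\bar\omega^2q$.

\step3 $\|\Pc_k\|_\Sigma\lesssim\ell^{1/2-k}$ for $k=1,2,3$, and $\|\partial_sN\kappa\|_\Sigma\lesssim\ell^{-5/2}$. Moreover $\ell\Pc_1$, $\ell^2\Pc_2$ and $\ell^2N\kappa$ belong to $\W_\ell\cap\Cc_\ell$.

\emph{Proof.} The case $k=1$ follows from $m\ge\ell$. Hence $\|\kappa_s\|_\Sigma^2\le\|\kappa\|_\Sigma\|\kappa_{ss}\|_\Sigma\lesssim\ell^{-3}$. Since $\Gamma=\omega Y'$, \eqref{Pi} and \eqref{c2} with $\phi=c^{-1/2}$ give
\[
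\|\partial_s^k\Gamma\|_\Sigma\lesssim\|\partial_s^k\kappa\|_\Sigma+\|\Pc_k\|_\Sigma\|\Gamma\|_\infty,\qquad k=1,2 .
\]
Taking $k=1$ we get $\|\Gamma\|_\infty^2\le2\|\Gamma\|_\Sigma\|\Gamma_s\|_\Sigma\lesssim\ell^{-2}+\ell^{-1}\|\Gamma\|_\infty$. So $\ell\|\Gamma\|_\infty\lesssim1$, and the bound for $\Pc_2$ follows. Taking $k=2$ then gives the bound for $\Pc_3$. By \eqref{c1}, the same right side bounds $\|\partial_s^kH\kappa\|_\Sigma$. The remaining claims follow from \eqref{intl}.

\step4 $\ell\|\Pc_2\|_+\lesssim1$, $\ \sqrt{\ell m}\,\Pc_1\in\W_\ell\cap\Cc_\ell$, and $\ell^{3/2}\sqrt m\,\Pc_2\in\Cc_\ell$.

\emph{Proof.} Let $x=\ell\|\kappa_s\|_+$ and $f=\sqrt{\ell m}\,\kappa$. By item 3, $\ell\|\Pc_1\Pc_1\|_+\lesssim1$. So \eqref{intl} gives $\hn f^2\lesssim1+x$, and
\[
x^2=\int\ell^{3/2}\sqrt m\,\kappa_s\,f'\,d\alpha+O(x)\lesssim(1+x)^{1/2}+x .
\]
Thus $x\lesssim1$. By \eqref{c2}, $\|\Gamma_s\|_+\lesssim\|\kappa_s\|_++\|\Pc_1\|_+\|\Gamma\|_\infty\lesssim\ell^{-1}$. This proves the first claim, and \eqref{intl} gives the second.

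The product rule now gives $\ell^{3/2}\sqrt m\,\Pc_1\Pc_1\in\Cc_\ell$. Therefore \eqref{c2} gives $\ell^{3/2}\hn{\Pi(\sqrt m\,\Gamma_s)}\lesssim1$. As $\ell^{3/2}\hn{\sqrt m\,\kappa_s}\lesssim1$, we conclude that $\ell^{3/2}\sqrt m\,\Gamma_s\in\Cc_\ell$, which finishes the third claim.

\step5 $\ell p,\ \ell q_s\in\Cc_\ell$.

\emph{Proof.} We have $p=q_s+\Pc_1u$, where $\ell\Pc_1u\in\Cc_\ell$ and $\ell^{1/2}\|q_s\|_\Sigma\le\|q_s\|_+$. By \eqref{c2}, $\ell\hn{\Pi p}\lesssim1$. Finally $\Re p=\chi$, and $\ell^2\hn\chi^2$ is part of $\N_*$.

\step6 $A\lesssim w$, that is, $a\lesssim m$. More generally, the following hold pointwise:
\begin{equation}\label{Dbound}
\D f\lesssim\sqrt w\,\big(\|f\|_X+\|f_s\|_-\big),\qquad \D f\lesssim c^{-1/2}\big(\ell^{-1/2}\hn f+\|f_s\|_\Sigma\big).
\end{equation}

\emph{Proof.} Let $I$ have center $\alpha$ and radius $R$. If $\beta\notin I$ and $\gamma\in I$, then $|\gamma-\beta|\le2|\alpha-\beta|$, so
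\[
|Q_f(\alpha,\beta)|^2\le\frac{2R}{(\alpha-\beta)^2}\int_I|f'|^2+8|Q_f(\gamma,\beta)|^2 .
\]
Integrate in $\beta\notin I$, average in $\gamma$, and use \eqref{A1} for $\beta\in I$. The result is
\[
(\D f(\alpha))^2\lesssim\int_I|f'|^2+R^{-1}\hn f^2 .
\]
The choice $R=\delta\ell c(\alpha)\le\delta\rho(\alpha)$ gives the second bound in \eqref{Dbound}. For the first, apply the inequality to $f^\sharp$ with $I=I_\alpha$. Then use $\ell^2/\rho\le w$, $\int_{I_\alpha}|f'|^2\lesssim w(\alpha)\|f_s\|_-^2$ and $\D f^\flat\lesssim\|(f^\flat)'\|_2$. Since $|F_s|=|q|$, taking $f=F$ gives $A\lesssim w$.

\step7 $\|c(\sqrt A)'\|_2+\|rc(\sqrt A)'\|_\infty\lesssim1$.

\emph{Proof.} We have $|(\sqrt A)'(\alpha)|^2\lesssim\int|\partial_\alpha Q_F|^2d\beta$, and
\[
\partial_\alpha Q_F=\int_0^1(1-x)F''(\alpha+x(\beta-\alpha))\,dx=\frac{F'(\alpha)-Q_F}{\alpha-\beta}.
\]
Use the first formula and Minkowski's inequality on $I_\alpha$, and the second formula outside. This yields
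\[
|c(\sqrt A)'|^2\lesssim\avg_{I_\alpha}|rcF''|^2+\frac{|q|^2}\rho+c^2\int_{\beta\notin I_\alpha}\frac{|Q_F|^2}{(\alpha-\beta)^2}\,d\beta .
\]
From $F'=q/\bar Y$ we get $\|rcF''\|_2\le\|q_s\|_++\|q\|_\infty\|\Gamma\|_+\lesssim1$. So the first two terms are $O(1/\rho)$ and, by \eqref{fub}, have bounded integrals.

The third term is $\lesssim c^2A/\rho^2\lesssim1/\rho$. Splitting $F=F^\flat+F^\sharp$ and using $\rho\ge c^2$ and $\rho\ge\ell c$, we see that it is also
\[
\lesssim\big(\mathcal M((F^\flat)')\big)^2+\ell^{-2}(\D F^\sharp)^2 ,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Its integral is therefore $\lesssim\|F\|_X^2$.

\step8 $\psi\in\W$ and $\|\rho\psi'\|_\infty\lesssim1$. Moreover, for real $f$,
\begin{equation}\label{garding}
\Big|\,\Uc(m\kappa,f)-\int\psi f\,\Lambda\varphi\,d\alpha\Big|\lesssim(1+\hn\varphi)\|f\|_- .
\end{equation}

\emph{Proof.} The function $\psi$ is the length of the bounded vector $(\sqrt{A/w},\sqrt{\ell/m})$. Since $w'/w=-\ell c'/\rho$ and $m'=c'$,
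\[
\rho|\psi'|\lesssim rc|(\sqrt A)'|+\sqrt{\ell m}\,|\Gamma| .
\]
The first two claims follow from items 4 and 7.

The algebraic identity $Q_{\psi h}Q_{\psi f}-\psi(\alpha)\psi(\beta)Q_hQ_f=Q_{\psi hf}Q_\psi$ shows that the left side of \eqref{garding} equals $|\int\varphi f\Lambda\psi\,d\alpha|$. This is at most $\|f\|_-\|\varphi\,\rho\Lambda\psi\|_-$.

Let $\vartheta$ be a standard cutoff, equal to $1$ on $2I_\alpha$ and supported in $3I_\alpha$. Then $\|\Lambda(\vartheta\psi)\|_4\lesssim\|(\vartheta\psi)'\|_4\lesssim\rho(\alpha)^{-3/4}$. The kernel of $\Lambda$ gives $|\Lambda((1-\vartheta)\psi)|\lesssim1/\rho(\alpha)$ on $I_\alpha$. Hence $\avg_{I_\alpha}|\rho\Lambda\psi|^4\lesssim1$. By \eqref{fub}, H\"older's inequality and the rescaled embedding $H^{1/2}(I_\alpha)\subset L^4(I_\alpha)$,
\[
\|\varphi\,\rho\Lambda\psi\|_-^2\lesssim\int(\avg_{I_\alpha}\varphi^4)^{1/2}\frac{d\alpha}\rho\lesssim\int\avg_{I_\alpha}\Big(\frac{\varphi^2}\rho+(\D\varphi)^2\Big)d\alpha\lesssim\|\varphi\|_-^2+\hn\varphi^2 .
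\]
Finally $\|\varphi\|_-\lesssim\|\kappa\|_+\lesssim1$.

\step9 $b'\in\W$, and hence $D_tm/m=(c/m)(b'-\lambda)\in\W$.

\emph{Proof.} We first bound the integral in \eqref{bprime} at a point $\alpha$. If $c(\alpha)\ge\ell$, it is $\lesssim\D Y\,\D F\lesssim\|Y'\|_2\sqrt w\lesssim1$.

Now let $c(\alpha)<\ell$. The contribution of $F^\flat$ is $\lesssim\|Y'\|_2\|(F^\flat)'\|_2$. For $F^\sharp$ put $y=Y^{1/2}$, so that $\|y'\|_2=\frac12\|\Gamma\|_\Sigma\lesssim\ell^{-1/2}$. We have
\[
Q_Y\overline{Q_{F^\sharp}}=2y(\alpha)\,Q_y\overline{Q_{F^\sharp}}-Q_y^2\;\overline{\big(F^\sharp(\alpha)-F^\sharp(\beta)\big)} .
\]
As $\D F^\sharp\le\D F+\D F^\flat\lesssim\sqrt w$, the first term contributes $O(\sqrt{cw/\ell})=O(1)$. The function $Q_y(\alpha,\cdot)$ lies in the Hardy space $\mathcal H^2(P_-)$ with norm $\lesssim\ell^{-1/2}$. Its square therefore lies in $\mathcal H^1(P_-)$ and has mean zero. By $\mathcal H^1$--$BMO$ duality \cite{FS}, the second term contributes $O(\ell^{-1}\|F^\sharp\|_{BMO})=O(1)$. Thus $\|b'\|_\infty\lesssim1$.

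Next let $V$ be $Y$ or $\sqrt\ell\,y$. Then $|V|\le r$, $\|V'\|_2\lesssim1$, and $D_tV=jV(b'-\bar q)$ with $j=1$ or $j=\frac12$. Since $\partial_tV$ and $V'$ are holomorphic, $\Pi(D_tV)'=\partial_\alpha[\Pi,b]V'$, which is bounded in $L^2$ by \eqref{A3}. Expanding $(D_tV)'$ and using item 2, we get $\|\Pi(Vb'')\|_2\lesssim1$. By \eqref{A2}, also $\|V\Pi b''\|_2\lesssim1$. As $b''=2\Re\Pi b''$ and $r^2=|Y|^2+\ell|y|^2$, it follows that $\|rb''\|_2\lesssim1$.

\step{10} $\|f\|_X+\|f_s\|_-\lesssim1$ for $f=AY$ and for $f=D_tF$.

\emph{Proof.} By items 6 and 7,
\[
\|(AY)'/\sqrt w\|_2\lesssim\|c(\sqrt A)'\|_2+\|\sqrt w\,Y'\|_2\lesssim1 .
\]
For a number $A_0\ge0$ write $AY=f_1+f_2$, where $f_1=\min(A,A_0)Y$ and $f_2=(A-A_0)_+Y$. By item 7,
\begin{equation}\label{trunc}
\|f_1'\|_2\le A_0\|Y'\|_2+2\sqrt{A_0}\,\|c(\sqrt A)'\|_2\lesssim A_0+\sqrt{A_0}.
\end{equation}
Choose $A_0\lesssim1$ so large that $A\le A_0w/2$ and $A\le A_0+2(\D F^\sharp)^2$. Where $f_2\ne0$ we have $w\ge2$, so $m\le2\ell$ and $|f_2|\le a\lesssim\ell$. Also $|f_2|\le2c(\D F^\sharp)^2$. Therefore
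\[
\|f_2\|_\Sigma^2\lesssim\ell\hn{F^\sharp}^2\lesssim\ell^3,\qquad\|\partial_sf_2\|_\Sigma^2\le2\ell\|\partial_s(AY-f_1)\|_-^2\lesssim\ell .
\]
By \eqref{intl}, $\hn{f_2}\lesssim\ell$. So $\|AY\|_X\lesssim1$ by \eqref{X}.

The remaining nonconstant part of $D_tF$ is $S=\sigma\bar\omega(\kappa_s-iN\kappa)$. By item 3,
\begin{equation}\label{S}
\ell^{-1}S\in\W_\ell\cap\Cc_\ell ,
\end{equation}
and this gives $\|S\|_X+\|S_s\|_-\lesssim1$.

\step{11} $|D_ta|\lesssim a+\ell$, and hence $|D_t\psi|\lesssim\psi$.

\emph{Proof.} Differentiating the formula for $A$ gives
\[
D_tA=\frac1\pi\Re\int Q_{D_tF}\overline{Q_F}\,d\beta+\frac1{2\pi}\int\big(b'(\beta)-2Q_b\big)|Q_F|^2d\beta .
\]
So $|D_tA|\lesssim A+\sqrt A\,(\D(AY)+\D S)$. By \eqref{S} and \eqref{Dbound}, $\D S\lesssim\sqrt{\ell/c}$. Since $|D_tc|\lesssim c$, it suffices to prove
\begin{equation}\label{goal}
\D(AY)(\alpha)\lesssim\sqrt{A(\alpha)}+\sqrt{\ell/c(\alpha)} .
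\end{equation}
If $c(\alpha)\le\ell$, this follows from \eqref{Dbound} and item 10.

Let $c(\alpha)>\ell$, so that $A(\alpha)\lesssim1$. Put $h=Q_F(\alpha,\cdot)$ and $h^*=(\mathcal M|h|^{9/5})^{5/9}$. Then $\|h^*\|_2\lesssim\|h\|_2\lesssim\sqrt{A(\alpha)}$. We claim that
\begin{equation}\label{key}
c(\beta)\big(A(\beta)-4A(\alpha)\big)_+\lesssim|\alpha-\beta|\,h^*(\beta)\qquad\text{for all }\beta .
\end{equation}
Granting this, split $AY=f_1+f_2$ as in item 10 with $A_0=4A(\alpha)$. By \eqref{trunc}, $\D f_1\lesssim\sqrt{A(\alpha)}$. Since $f_2(\alpha)=0$, \eqref{key} gives $\D f_2(\alpha)\lesssim\|h^*\|_2$. This proves \eqref{goal}.

To prove \eqref{key}, fix $\beta$ and let $c,w,\rho$ denote the values at $\beta$. Let $J_R=\{\gamma:R/2<|\gamma-\beta|\le R\}$. We first show that
\begin{equation}\label{L3}
\int_{J_R}|Q_F(\beta,\gamma)|^3d\gamma\lesssim Rc^{-3}.
\end{equation}
For $R\le\delta\rho$ this holds because $|F'|\lesssim1/c$ on $I_\beta$. For $R>\delta\rho$ let $F_R$ be the mean of $F$ over $[\beta-R,\beta+R]$. Then $|F_R-F(\beta)|\lesssim\sqrt R\,\D F(\beta)\lesssim\sqrt{Rw}$. By the John--Nirenberg inequality, the $L^3$ average of $F-F_R$ on this interval is
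\[
\lesssim\sqrt R\,\|(F^\flat)'\|_2+\|F^\sharp\|_{BMO}\lesssim\sqrt R+\ell .
\]
Since $R\gtrsim\rho=c^2w\ge c\ell$, both bounds are $\lesssim R/c$. This gives \eqref{L3}.

Let $B=\{\gamma:|Q_F(\beta,\gamma)|>2|h(\gamma)|\}$. By the definition of $A$,
\[
A(\beta)-4A(\alpha)\le\frac1{2\pi}\int_B|Q_F(\beta,\gamma)|^2d\gamma .
\]
Second divided differences are symmetric, so $Q_F(\beta,\gamma)-h(\gamma)=(\beta-\alpha)Q_h(\beta,\gamma)$. On $B\cap J_R$ we therefore have $|Q_F(\beta,\gamma)|\le4|\alpha-\beta|(|h(\beta)|+|h(\gamma)|)/R$. With $R_0=c|\alpha-\beta|h^*(\beta)$, this implies
\[
\int_{B\cap J_R}|Q_F(\beta,\gamma)|^{9/5}d\gamma\lesssim R\Big(\frac{R_0}{cR}\Big)^{9/5}.
\]
Combine this with \eqref{L3}, using $\int|Q|^2\le(\int|Q|^3)^{1/6}(\int|Q|^{9/5})^{5/6}$, and also use \eqref{L3} by itself. We obtain
\[
\int_{B\cap J_R}|Q_F(\beta,\gamma)|^2d\gamma\lesssim c^{-2}\min\big(R_0^{3/2}R^{-1/2},\,R\big).
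\]
The sum over $R\in2^{\mathbb Z}$ is $O(c^{-2}R_0)$, which is \eqref{key}.

\subsection{Closing the energy estimate}
Implicit constants now depend on an upper bound for $\N$, and $x\approx y$ means $|x-y|\lesssim1$. Thus $\varphi\in\Cc$, and $\Uc(m\kappa,m\kappa)\lesssim1$ by \eqref{garding}.

Let $\mathbf D_t=\partial_t+b(\alpha)\partial_\alpha+b(\beta)\partial_\beta$. Changing variables by the flow of $b$ gives
\[
\frac d{dt}\iint\frac{\Theta\,d\alpha\,d\beta}{(\alpha-\beta)^2}=\iint\frac{\mathbf D_t\Theta+(b'(\alpha)+b'(\beta)-2Q_b)\Theta}{(\alpha-\beta)^2}\,d\alpha\,d\beta
\]
for the numerators $\Theta$ which define $\hn f^2$ and $\Uc$. By items 9 and 11 it follows that
\begin{equation}\label{ddt}
\begin{aligned}
\frac12\frac d{dt}\hn f^2&=\Re\int D_tf\,\Lambda\bar f\,d\alpha+O(\hn f^2),\\
\frac12\frac d{dt}\,\Uc(m\kappa,m\kappa)&\approx\Uc(m\kappa,D_t(m\kappa)).
\end{aligned}
\end{equation}
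The first line is equivalent to $|\Re\int bf'\Lambda\bar f\,d\alpha|\lesssim\hn f^2$.

\subsubsection{Controlling $E_0$}
By \eqref{Dtq} and items 2 and 10, $\|D_tq\|_-\lesssim1$. By items 2 and 9, $D_t\Gamma=\partial_s(b'-\bar q)-\lambda\Gamma$ satisfies $\|D_t\Gamma\|_+\lesssim1$. Since $\lambda$ and $D_tm/m$ are bounded, the last two terms of $E_0$ have bounded derivatives.

For the first term, write $\partial_tF=D_tF-b(F^\flat)'-b(F^\sharp)'$. The inner product of $X$ satisfies $\langle F,f\rangle_X=\langle(F^\flat)',f'\rangle=\ell^{-2}\langle\Lambda F^\sharp,f\rangle$, where $\langle\cdot,\cdot\rangle$ is that of $L^2$. Hence
\[
\frac12\frac d{dt}\|F\|_X^2=\Re\langle F,D_tF\rangle_X-\frac12\int b'|(F^\flat)'|^2d\alpha-\ell^{-2}\Re\langle\Lambda F^\sharp,b(F^\sharp)'\rangle\approx0
\]
by item 10 and \eqref{ddt}.

\subsubsection{Controlling $E_1$}
Write \eqref{Dtl} as
\[
D_t\lambda=\sigma\kappa_{ss}-\psi\varphi+R_1,\qquad R_1=\ell\kappa-\sigma\kappa N\kappa+\mu^2-\lambda^2 .
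\]
By items 2--4,
\[
\|\partial_sR_1\|_+\lesssim\big(\ell+\sigma\|N\kappa\|_\infty\big)\|\kappa_s\|_++\sigma\|\sqrt m\,\kappa\|_\infty\|\partial_sN\kappa\|_\Sigma+\|q\|_\infty\|q_s\|_+\lesssim1 .
\]
Also $|\int m\lambda_s\psi'\varphi\,d\alpha|\le\|\lambda_s\|_+\|\rho\psi'\|_\infty\|\varphi\|_-\lesssim1$. Therefore
\begin{equation}\label{e1}
\frac12\frac d{dt}\|\lambda_s\|_+^2\approx\sigma\int m\lambda_s\kappa_{sss}\,ds-\int\psi m\lambda_s\,\varphi'\,d\alpha .
\end{equation}

Next, $D_t(m\kappa)=m\mu_s+(D_tm/m-\lambda)m\kappa$, and the factor in parentheses lies in $\W$. By \eqref{ddt} and \eqref{garding},
\[
\frac12\frac d{dt}\,\Uc(m\kappa,m\kappa)\approx\int\psi m\mu_s\,\Lambda\varphi\,d\alpha .
\]
We have $\psi mq_s=(\psi r\omega^2)\,r\,u'+2i\varphi q$, with $\varphi q\in\Cc$. Apply Lemma~\ref{two} with $f_1=\psi r\omega^2$, $f_2=r$ and $h=u$. By items 1, 2 and 8 it gives $\hn{\Pi(\psi mq_s)}\lesssim1$. So \eqref{swap} yields
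\begin{equation}\label{e2}
\frac12\frac d{dt}\,\Uc(m\kappa,m\kappa)\approx\int\psi m\lambda_s\,\varphi'\,d\alpha .
\end{equation}

Finally,
\[
D_t(\sqrt m\,\kappa_s)=\sqrt m\,\mu_{ss}-\sqrt m\,\kappa\lambda_s+\Big(\frac{D_tm}{2m}-2\lambda\Big)\sqrt m\,\kappa_s .
\]
After multiplication by $\ell^{3/2}$, the last two terms lie in $\W_\ell\cdot\Cc_\ell$ by items 4, 5 and 9. By \eqref{c2} and item 4, $\ell^{3/2}\hn{\Pi(\sqrt m\,q_{ss})}\lesssim1$. So \eqref{ddt} and \eqref{swap} yield
\begin{equation}\label{e3}
\frac\sigma2\frac d{dt}\hn{\sqrt m\,\kappa_s}^2\approx\sigma\int\sqrt m\,\lambda_{ss}\,(\sqrt m\,\kappa_s)_s\,ds .
\end{equation}

Add \eqref{e1}--\eqref{e3} and integrate by parts:
\[
\frac12\frac{dE_1}{dt}\approx-\frac\sigma2\int(3m_s\kappa_{ss}+m_{ss}\kappa_s)\lambda_s\,ds .
\]
As $m_s=m\Pc_1$ and $m_{ss}=m\Pc_2$, items 3 and 4 bound the right side by a constant times
\[
\sigma\big(\|\sqrt m\,\Pc_1\|_\infty\|\kappa_{ss}\|_\Sigma+\|\Pc_2\|_\infty\|\kappa_s\|_+\big)\|\lambda_s\|_+\lesssim\ell^3\big(\ell^{-1/2}\ell^{-5/2}+\ell^{-2}\ell^{-1}\big)\lesssim1 .
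\]

\subsubsection{Controlling $E_2$}
By items 2, 3 and 5, $\ell$ times the expression in braces in \eqref{Dtchi} lies in $\Cc_\ell$. Since $\Lambda\chi\,d\alpha=\partial_sH\chi\,ds$,
\[
\frac{\ell^2}2\frac d{dt}\hn\chi^2\approx-\ell^2\int a\kappa_s\,\partial_sH\chi\,ds-\ell^5\int\kappa_{ss}\,\partial_s^2H\chi\,ds .
\]
For the other two terms of $E_2$ we use
\[
D_t\kappa_s=\partial_sD_t\kappa-\lambda\kappa_s,\qquad D_t\kappa_{ss}=\partial_s^2D_t\kappa-\lambda_s\kappa_s-2\lambda\kappa_{ss}.
\]
We know that $a+|D_ta|\lesssim m$, $\ell\|\kappa_s\|_+\lesssim1$ and $\ell^{5/2}\|\lambda_s\kappa_s\|_\Sigma\lesssim1$. Hence
\begin{equation}\label{e4}
\frac12\frac{dE_2}{dt}\approx\ell^2\int a\kappa_s\,e_s\,ds+\ell^5\int\kappa_{ss}\,e_{ss}\,ds,\qquad e=D_t\kappa-H\chi .
\end{equation}
By \eqref{Pi}, $e=-2\Im\Pi p$. Recall that $p=\partial_s(\Pc_0u)+\Pc_1u$, and that $\|p\|_{BMO}\lesssim\ell^{-1}$ by item 5. Move $\Pi$ to the outside by \eqref{c1} and then apply \eqref{c2}. This gives
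\begin{align*}
\|e_s\|_+&\lesssim\|\Pc_1\|_+\|p\|_{BMO}+\|\Pc_2\|_+\|u\|_\infty\lesssim\ell^{-1},\\
\|e_{ss}\|_\Sigma&\lesssim\|\Pc_2\|_\Sigma\|p\|_{BMO}+\|\Pc_3\|_\Sigma\|u\|_\infty\lesssim\ell^{-5/2}.
\end{align*}
So both integrals in \eqref{e4} contribute $O(1)$. Theorem~\ref{apriori} is proved.\qed

\section{Equivalence of energies and relation with the Sobolev norm}\label{s:equiv}

\begin{prop}\label{equiv}
For smooth solutions, each of $E$ and $\N$ is bounded by a universal increasing function of the other.
\end{prop}

\begin{proof}
Both are at least $\N_*$. Items 4 and 6 bound $\ell^2\int a\kappa_s^2ds$ in terms of $\N_*$. Taking $f=m\kappa$ in \eqref{garding} gives
\[
\big|\,\Uc(m\kappa,m\kappa)-\hn\varphi^2\big|\le C(\N_*)(1+\hn\varphi).\qedhere
\]
\end{proof}

Let $\mathcal E_\sigma$ be the energy of \cite[\S3.1]{Ag21}. All we need to know about it is that, by \cite[\S5.1 and Proposition 6.1]{Ag21}, a universal polynomial in $\mathcal E_\sigma$ bounds each of
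\begin{equation}\label{aglist}
\begin{gathered}
\|F'\|_2,\quad\|Y'\|_2,\quad\ell^{1/2}\|\Gamma\|_\Sigma,\quad\|q_s\|_2,\quad\ell^{1/2}\|q_s\|_\Sigma,\quad\ell^{3/2}\|q_{ss}\|_\Sigma,\\
\hn{c\kappa},\quad\ell^{3/2}\|\kappa_s\|_\Sigma,\quad\ell^{3/2}\hn{\sqrt c\,\kappa_s},\quad\ell^3\hn{\kappa_{ss}} .
\end{gathered}
\end{equation}

\begin{prop}\label{compare}
If $g=G=1$ and $\sigma>0$, then on $\Sc^3$ the energy $\N$ is bounded by a universal increasing function of $\mathcal E_\sigma$.
\end{prop}

\begin{proof}
Both energies are continuous on $\Sc^3$, so we may take smooth data. Let constants depend on $\mathcal E_\sigma$. The first five entries of \eqref{aglist} bound $E_0$ and $\|q_s\|_+$. Thus item 1 of \S\ref{s:quant} is available, and $q\in\W$ by \eqref{int}.

For $x=\ell^{5/2}\|\kappa_{ss}\|_\Sigma$, \eqref{intl} gives
\[
x^2=\int\ell^3\kappa_{ss}\,(\ell^2\kappa_s)'\,d\alpha\lesssim\hn{\ell^2\kappa_s}\lesssim(1+x)^{1/2}.
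\]
So $x\lesssim1$. By \eqref{intl} again, $\ell\kappa$, $\ell^2\kappa_s$ and $\ell q_s$ lie in $\Cc_\ell$, and hence so does $\ell\chi$. By \eqref{aglist}, $c\kappa$ and $\ell^{3/2}\sqrt c\,\kappa_s$ lie in $\Cc$. Therefore $m\kappa\in\Cc$ and
\[
\ell^{3/2}\sqrt m\,\kappa_s=\sqrt{c/m}\;\ell^{3/2}\sqrt c\,\kappa_s+\sqrt{\ell/m}\;\ell^2\kappa_s\in\Cc .
\]
We have shown that $\N_*\lesssim1$. Item 8 now gives $\psi\in\W$, so $\varphi=\psi m\kappa\in\Cc$.
\end{proof}

\begin{lem}\label{sobolev}
Suppose a smooth solution satisfies $\N\le K$ on $[0,T]$. Then $\|\theta\|_{H^3}+\|F\|_{H^2}$ is bounded on $[0,T]$ in terms of $K$, $T$, $\sigma$, $\|\theta(0)\|_{H^1}$ and $\|F(0)\|_2$.
\end{lem}

\begin{proof}
Let constants depend on these quantities. We have $\log c=-H\theta$ and $|D_t\log c|\lesssim1$, so $c\asymp1$. Items 2, 3 and 6 then bound $\|\theta'\|_{H^2}$, $\|F'\|_{H^1}$, $\|A\|_\infty$ and $\|S\|_2$. As $D_t\theta=\mu$ is bounded in $L^2$ and $b'$ in $L^\infty$, we get $\|\theta\|_2+\|Y-1\|_2\lesssim1$. Finally,
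\[
D_tF=ig(1-Y)-i(A-g)Y+S,\qquad\|A-g\|_2\le\|A\|_\infty^{1/2}\hn F\lesssim1+\|F\|_2 ,
\]
and Gronwall's inequality bounds $\|F\|_2$.
\end{proof}

\section{Existence in Sobolev spaces}\label{s:sob}

We quote the following from \cite{Ag21}. Parts (1) and (2) are Corollary 7.9 there. Part (3) is Proposition 7.2 there, combined with Gronwall's inequality and the change of unknowns in Lemma 7.1. They are stated for $g=1$, and \eqref{scaling} extends them to all $g>0$.

\begin{thm}[\cite{Ag21}]\label{local}
Fix $\sigma,g>0$. All constants below may depend on $\sigma$ and $g$.
\begin{enumerate}
\item For $k\ge3$, data in $\Sc^k$ generate a unique maximal solution of \eqref{sys} in $C([0,T_{\max}),\Sc^k)\cap C^1([0,T_{\max}),\Sc^{k-3/2})$. If $T_{\max}<\infty$, the solution is unbounded in $\Sc^3$.
\item If two solutions are bounded by $M$ in $\Sc^3$ on $[0,T]$, their distance in $\Sc^{3/2}$ is at most $C(M,T)$ times its initial value.
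\item The size in $\Sc^3$ of a smooth solution on $[0,T]$ is bounded in terms of its initial value, $T$, and $\sup_{[0,T]}(\|\theta\|_{H^{5/2}}+\|\Im(\omega F)\|_{H^2})$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main} and its corollaries}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Scale so that $G=1$. Restrict the holomorphic extensions of the data to the line $\Im\zeta=-1/n$. The resulting data lie in every $\Sc^k$ and converge in $\Sc^3$ to the given ones. So they have $\N(0)\le K+1$ for large $n$.

By Theorem~\ref{apriori} and Proposition~\ref{equiv}, there are $T,C$ depending only on $K$ such that the corresponding smooth solutions satisfy $\N\le C$ for as long as they exist in $[0,T]$. By Lemma~\ref{sobolev} and Theorem~\ref{local}(3), they are bounded in $\Sc^3$ on that interval, uniformly in $n$. By Theorem~\ref{local}(1) they exist on all of $[0,T]$.

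Consider the maximal solution with the given data. By Theorem~\ref{local}(2), the smooth solutions converge to it in $\Sc^{3/2}$ at each time $t\le T$ with $t<T_{\max}$. It inherits their uniform bound in $\Sc^3$, and so $T_{\max}>T$. By interpolation the convergence holds in $\Sc^{5/2}$. Hence the bound on $\N$, and the bounds on $q$ and $\ell\kappa$ from items 2 and 3, pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crest}]
By \eqref{adm1} the data \eqref{round} lie in every $\Sc^k$. We show that $\N(0)\lesssim1$, with constants depending on $M$ and $K$.

Let $|\alpha|\le1$, $x=\max(|\alpha|,\epsilon)$ and $\varrho=\varrho(x)$. By \eqref{adm2}, $|\Psi'|$ takes comparable values at points of comparable modulus in $\{|\zeta|\le2\}$. By \eqref{adm1}, $\varrho(1)\asymp1$. Hence $c\asymp x/\varrho$. Restricting the two integrals in the hypotheses to an interval of length $\asymp x$ near $x$ gives $x\lesssim\varrho^2$ and $\ell\lesssim\varrho$. It follows that $m\lesssim\min(1,\varrho)$.

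Since $\Gamma=cL'$, \eqref{adm2} also gives $|\Pc_k|\lesssim(c/x)^k\asymp\varrho^{-k}$ for $k\le3$. Therefore
\[
\int_{|\alpha|\le1}m^{2k-1}|\Pc_k|^2ds\lesssim\int_{-1}^1\Big(\frac1{\varrho^2}+\frac\ell{x\varrho}\Big)d\alpha\lesssim1,\qquad k=1,2,3 .
\]
For $|\alpha|>1$ we have $c\asymp m\asymp1$, and \eqref{adm1} applies. Thus
\begin{equation}\label{data}
\|m^{k-1}\Pc_k\|_+\lesssim1,\qquad k=1,2,3 .
\end{equation}

For $k=0,1,2$ consider expressions $f=\sum_{j=0}^k\Pc_{k-j}c^{j+1}\partial_\alpha^{j+1}F$. They satisfy $\|m^{k-1}f\|_+\lesssim1$. Indeed, for $j<k$ we use \eqref{data}, $m\lesssim1$ and $F',F''\in L^\infty$, and for $j=k$ we use $F\in H^3$. The function $q$ has this form with $k=0$, the functions $q_s$ and $p$ with $k=1$, and $p_s$ with $k=2$.

These bounds, $\ell\le m$ and $\|F\|_X\le\|F'\|_2$ control all the terms of $\N$ other than the three $\dot H^{1/2}$ norms. By \eqref{int}, $\hn f\lesssim\|f/m\|_++\|f_s\|_+$. Applying this to $m\kappa$, $\ell^{3/2}\sqrt m\,\kappa_s$ and $\ell p$ shows that they lie in $\Cc$. So $\N_*\lesssim1$, and then $\varphi\in\Cc$ by item 8.

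The two special cases follow from $\varrho(x)\asymp x^\nu$ and $\varrho(x)\asymp(1+|\log x|)^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
As $\epsilon\to0$, the function $\epsilon^{1-\nu}\Psi'(\epsilon\zeta)$ converges locally uniformly in $P_-$ to $C_*\zeta^{\nu-1}$, with $C_*\ne0$. So at $t=0$, uniformly for $|x|\le1$ and with all derivatives,
\begin{align*}
\epsilon^{1-\nu}Z'(\epsilon x)&\to Z_*'(x)=C_*(x-i)^{\nu-1},\\
\epsilon^\nu\kappa(\epsilon x)&\to\kappa_*(x)=-\frac{1-\nu}{|C_*|}(1+x^2)^{-(1+\nu)/2}.
\end{align*}
This gives the lower bound on the curvature. The upper bound follows from $|\Pc_1|\lesssim1/\varrho$ and \eqref{adm1}.

Apply \eqref{scaling} with $R=1$ and the given $\tau\le1$. The new solution has surface tension $\epsilon^{3\nu}$ and gravity $\tau^2g\le1$. Its data come from $(\Psi,\tau U)$, which is admissible with the same constant, and $q$ is multiplied by $\tau$. We work with this solution from now on, so $\ell=\epsilon^\nu$. Corollary~\ref{crest} is uniform in gravity, so the solution is smooth on a fixed interval $[0,T]$ with $\N+\|q\|_\infty\lesssim1$. It remains to show that $\sup_{[0,T]}\|q\|_\infty\gtrsim1$.

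The functions $\Re Z_*'$, $\Im Z_*'$ and $\kappa_*'$ are linearly independent on $(-1,1)$. Indeed, a linear relation would extend to $\mathbb R$ by analyticity. But as $x\to\pm\infty$, $|x|^{1-\nu}\kappa_*'$ tends to zero, while $|x|^{1-\nu}Z_*'$ has two limits which are linearly independent over $\mathbb R$.

Choose three real functions in $C_c^\infty(-1,1)$ dual to these. For small $\epsilon$, a linear combination of them with bounded coefficients, evaluated at $\alpha/\epsilon$, gives a real function $\phi$ supported in $[-\epsilon,\epsilon]$ with
\[
|\phi|+\epsilon|\phi'|\lesssim1,\qquad\int\phi\,Z'(\alpha,0)\,d\alpha=0,\qquad\sigma\int\phi\,\kappa'(\alpha,0)\,d\alpha=\ell^2 .
\]

Let $h$ be the flow of $b$ with $h(\alpha,0)=\alpha$, and let $z=Z\circ h$. Then $\bar z_t=F\circ h$ and $z_{t\alpha}=(\bar q\circ h)z_\alpha$. For $|\alpha|\le\epsilon$ it follows that
\[
|z_\alpha|\asymp\ell/\epsilon,\qquad|z_\alpha(\alpha,t)-Z'(\alpha,0)|\lesssim t\ell/\epsilon .
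\]
On this interval $c\circ h\asymp\epsilon^{1-\nu}\le\ell$, by \eqref{kin} and item 9. So item 6 and \eqref{S} give $|\bar z_{tt}-ig|\lesssim\ell$ there.

By \eqref{sys}, $\Re(\omega(D_tF-ig))=\sigma\kappa_s$. Therefore
\[
y(t):=\Re\int\phi\,(\bar z_{tt}-ig)\,z_\alpha\,d\alpha=-\sigma\int\phi'\,(\kappa\circ h)\,d\alpha .
\]
We have $y(0)=\ell^2$. By Cauchy--Schwarz and item 5, $|dy/dt|\lesssim\sigma\ell^{-1/2}\|D_t\kappa\|_\Sigma\lesssim\ell^2$.

Now set $V(t)=\Re\int\phi\,\bar z_t(\alpha,t)\,Z'(\alpha,0)\,d\alpha$. Since $\phi Z'(\cdot,0)$ has mean zero, we may subtract $ig$ from $\bar z_{tt}$, and so
\[
\frac{dV}{dt}=y(t)+O(t\ell^2)=\ell^2(1+O(t)).
\]
For the same reason we may subtract $\bar z_t(0,t)$ from $\bar z_t$, and so $|V(t)|\lesssim\ell^2\|q(t)\|_\infty$. For a small fixed $t_0\in(0,T]$ we conclude that
\[
\tfrac12t_0\ell^2\le V(t_0)-V(0)\lesssim\ell^2\sup_{[0,T]}\|q\|_\infty .\qedhere
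\]
\end{proof}

\section{Appendix}

Constants in this section are universal. The inequalities are stated for Schwartz functions. They extend by approximation, and by invariance under adding constants where appropriate, to the functions used above.

Besides $\|f\|_{BMO}\lesssim\hn f$, we use Hardy's inequality
\begin{equation}\label{A1}
\int_I|Q_f(\alpha,\beta)|^2d\beta\le4\int_I|f'|^2\qquad\text{for every interval }I\ni\alpha ,
\end{equation}
and the commutator estimates
\begin{gather}
\|\Lambda^x[f,H]\partial_\alpha^jh\|_2\lesssim\|\Lambda^x\partial_\alpha^jf\|_2\|h\|_{BMO}\qquad(x\ge0,\ j\ge1),\label{A2}\\
\|\partial_\alpha[f,H]h\|_2\lesssim\|f'\|_\infty\|h\|_2,\qquad\hn{[f,H]h}\lesssim\|f'\|_2\|h\|_2,\label{A3}\\
\|\partial_\alpha[f_1,[f_2,H]]h\|_2\lesssim\|f_1'\|_2\|f_2'\|_2\|h\|_2 .\label{A4}
\end{gather}
For these see \cite[Lemma 2.1]{HIT} and \cite[Propositions 9.8 and 9.10]{Ag21}.

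\begin{lem}[{\cite[Propositions 9.11 and 9.12]{Ag21}}]\label{weights}
Let $v>0$ be smooth, with $v,1/v\in L^\infty$ and $v'\in L^2$. Then
\begin{align*}
\|f\|_\infty^2+\hn f^2&\lesssim\|f/v\|_2\|vf'\|_2+\|v'\|_2^2\|f/v\|_2^2,\\
\hn{fh}&\lesssim\hn f\|h\|_\infty+\|f/v\|_2\big(\|vh'\|_2+\|v'\|_2\|h\|_\infty\big).
\end{align*}
\end{lem}

\begin{lem}\label{two}
We have
\[
\hn{[f_1f_2,H]h'}\lesssim\|f_1'\|_2\|f_2h'\|_2+\|f_2'\|_2\|f_1h'\|_2+\|f_1'\|_2\|f_2'\|_2\hn h .
\]
\end{lem}

\begin{proof}
Write
\[
[f_1f_2,H]h'=[f_1,H](f_2h')+[f_2,H](f_1h')+[f_1,[f_2,H]]h' .
\]
The first two terms are bounded by \eqref{A3}. The map $h\mapsto[f_1,[f_2,H]]h'$ has norm $\lesssim\|f_1'\|_2\|f_2'\|_2$ on $\dot H^1$ by \eqref{A4}, and on $L^2$ by the dual of \eqref{A4}. Interpolation gives the same bound on $\dot H^{1/2}$.
\end{proof}

\end{document}
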